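# Remote state creation in a homogeneous dipolar spin chain: no critical length at long times and a cube law at ballistic times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the critical length of a homogeneous spin-1/2 XY communication line with all-node dipolar couplings, that is, the greatest length over which a prescribed state can be created. Numerical optimization with a ten-qubit sender and extended receiver has reached 776 nodes for the almost pure one-qubit state and 5473 nodes for the maximally mixed one. We prove that both critical lengths are infinite if the registration time is unrestricted, even with a one-qubit sender and receiver. The proof rests on an Eisenstein property of the Hamiltonian in chains of prime length. If the time is at most proportional to the length, we prove that the critical length for an $n$-qubit sender and extended receiver is asymptotic to $Cn^3$, with $C$ determined by a truncated Airy operator. Both results extend to two-qubit state creation with an extended receiver.

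## I. Introduction

Quantum state transfer along a spin chain [1] can be made perfect by engineering the couplings [2], and this remains possible with long-range interactions [3]. In a homogeneous chain one can instead encode the state into several end spins. Haselgrove [4] found the best encoding by a singular value decomposition (SVD). Osborne and Linden [5] argued, from a pulse-broadening formula and numerics, that $O(N^{1/3})$ spins suffice in a nearest-neighbor ring of $N$ nodes. Their packet sits at an inflection point of the dispersion law, as do the packets in boundary-controlled chains [6].

Bochkin and Zenchuk [7] applied the SVD to remote state creation in the homogeneous XY chain with all-node dipolar couplings. They tabulated the critical length $N_c$ for senders and extended receivers of up to ten qubits. As these grow from one qubit to ten, $N_c$ rises from 4 to 776 for the almost pure state and from 22 to 5473 for the maximally mixed state. Their optimization returned registration times comparable to $N$.

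Longer times bring in arithmetic. The uniform nearest-neighbor chain has *pretty good state transfer* (fidelity arbitrarily close to one) exactly when $N+1$ is a prime, twice a prime or a power of two [8]. That proof uses the explicit eigenvalues, which are not available for dipolar couplings. Avellino, Fisher and Bose [9] found slow, high-fidelity transfer in a dipolar chain with $zz$ terms. It is carried by edge states, which the XY chain does not have.

In this paper we determine the critical length for the model of [7] in both time regimes. Theorem 1 establishes pretty good transfer for a large class of prime lengths, and it implies $N_c=\infty$. To our knowledge it is the first such theorem for an unmodulated chain with all-node power-law couplings. It uses the trace criterion of Eisenberg, Kempton and Lippner [10] and a new irreducibility argument. To obtain infinitely many lengths we use Bachmann's recent theorem on non-Wieferich primes [11]. Theorem 2 treats times of order $N$. It proves the exponent suggested in [5] for the open dipolar chain, together with its converse and the exact constant.

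Section II fixes the model. One-qubit states are treated in Sec. III and two-qubit states in Sec. IV. Section V contains conclusions, and the longer proofs are in the Appendix, Sec. VI.

## II. One-excitation dynamics and critical length

### A. XY Hamiltonian and singular values

The Hamiltonian is
$$H=\sum_{j>i}|i-j|^{-3}\,(I_{ix}I_{jx}+I_{iy}I_{jy}).$$
Let $|x\rangle$, $1\le x\le N$, be the state with only the $x$th spin excited. In this basis the one-excitation block is
$$H_1=\tfrac12K,\qquad K_{xy}=|x-y|^{-3}\ \ (x\ne y),\qquad K_{xx}=0 .$$
It commutes with the mirror operator $J|x\rangle=|N+1-x\rangle$.

The sender prepares a one-excitation state on the first $N_S$ nodes. At time $t$ a unitary $V$ acts on the last $N_R$ nodes, which form the extended receiver. Let $\Pi_S$ and $\Pi_R$ be the restrictions to these two sets of nodes, and let $w_1\ge w_2\ge\cdots$ be the singular values of
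$$\mathcal P(t)=\Pi_Re^{-iH_1t}\Pi_S^+ .$$
If $V$ conserves the excitation number, the last spin ends in the state $\mathrm{diag}(1-|f_N|^2,|f_N|^2)$, and the largest possible $|f_N|$ is $w_1$ [4,7].

For $0<F<1$ and $1\le\tau\le\infty$, define
$$N_c(N_S,N_R;F,\tau)=\sup\{N\ge N_S+N_R:\ w_1(t)^2\ge F\text{ for some }0\le t\le\tau N\}.$$
The almost pure state of [7] corresponds to $F=0.9$ and the maximally mixed state to $F=1/2$. Since $f_N$ is continuous in $t$ and vanishes at $t=0$, the value $F$ is then attained exactly.

### B. Dispersion law and Airy operator

The infinite chain has dispersion law and group speed
$$E(k)=\sum_{r\ge1}\frac{\cos rk}{r^3},\qquad v(k)=-E'(k)=\sum_{r\ge1}\frac{\sin rk}{r^2},\qquad 0\le k\le\pi .$$
Here $v(0)=v(\pi)=0$ and $v'(k)=-\log(2\sin\frac k2)$. Thus $v$ is strictly concave, with its maximum at
$$k_0=\pi/3,\qquad v_0=v(k_0)=1.0149\ldots,\qquad v''(k_0)=-\sqrt3/2 .$$
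We introduce the length scale
$$\ell=\Big(\frac{\sqrt3\,N}{4v_0}\Big)^{1/3}.$$

Let $\mathcal A_s(a_S,a_R):L^2(-a_S,a_S)\to L^2(-a_R,a_R)$ have the kernel $\mathrm{Ai}(s-\xi-\xi')$, and put
$$W(a_S,a_R)=\max_{s\in\mathbb R}\|\mathcal A_s(a_S,a_R)\| .$$
The maximum exists because Ai vanishes at infinity. Since Ai is bounded, $W$ is continuous and tends to zero with its arguments. On the whole line the same kernel defines a unitary operator. Hence $W\le1$, and every singular value of $\mathcal A_0$ tends to one as $a_S,a_R\to\infty$.

Moreover, $W$ is strictly increasing in each argument. Otherwise a top singular function, extended by zero, would be a singular function on a larger interval. This is impossible, because singular functions with nonzero singular value are analytic.

## III. One-qubit state creation

### A. Unrestricted registration time

A prime $p$ is a *Wieferich prime* if $2^{p-1}\equiv1\pmod{p^2}$. A prime $p\ge5$ is a *Wolstenholme prime* if it divides the numerator of the Bernoulli number $B_{p-3}$. We use the following facts.

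- Below $10^{11}$, the only Wieferich primes are 1093 and 3511 [12], and the only Wolstenholme primes are 16843 and 2124679 [13].
- There are infinitely many non-Wieferich primes [11]. Their lower density among the primes exceeds $1/3$ [14].

**Theorem 1.** *Let $N=p\ge5$ be a non-Wieferich prime. There is a subspace $\mathcal E$, spanned by at most three eigenvectors of $H_1$, with the following property. For all real $\vartheta$ and all $\varepsilon>0$ there are a time $t>0$ and a phase $\gamma$ such that*
$$\big\|e^{-iH_1t}\psi-e^{i\gamma}(\cos\vartheta+iJ\sin\vartheta)\psi\big\|\le\varepsilon\|\psi\|\qquad\text{for all }\psi\perp\mathcal E .\tag{1}$$
*If $p$ is not a Wolstenholme prime, then $\mathcal E=0$.*

*Proof.* Let $P_+$ and $P_-$ be the characteristic polynomials of $K$ on the mirror-even and mirror-odd vectors. In Sec. VI A we prove three facts.

1. $P_+$ and $P_-$ have irreducible factors $\Phi_+$ and $\Phi_-$ over $\mathbb Q$ whose cofactors have degrees at most 1 and 2, respectively.
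2. $\Phi_\pm=P_\pm$ if $p$ is not a Wolstenholme prime.
3. The arithmetic means $\mu_+$ and $\mu_-$ of the roots of $\Phi_+$ and $\Phi_-$ are different.

Let $\mathcal E$ be spanned by the eigenvectors belonging to the cofactors, and let $\lambda_j$ be the roots of $\Phi_+\Phi_-$. We now follow [10]. Suppose that integers $c_j$ satisfy $\sum c_j\lambda_j=0$ and $\sum c_j=0$. Let $c_\pm$ be the sum of the $c_j$ over the roots of $\Phi_\pm$. Averaging over the Galois group gives $c_+\mu_++c_-\mu_-=0$. Since also $c_++c_-=0$, we get $c_+=c_-=0$.

By Kronecker's theorem, real numbers $t\omega_j$ can approximate prescribed angles modulo $2\pi$ whenever those angles obey every integer relation among the $\omega_j$. Take $\omega_j=(\lambda_j-\lambda_1)/2$ with $\lambda_1$ a root of $\Phi_+$. Prescribe the angle $0$ for the roots of $\Phi_+$ and $2\vartheta$ for those of $\Phi_-$. The condition holds because $c_-=0$, and (1) follows. ∎

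With $\vartheta=\pi/2$, a one-qubit sender and receiver have pretty good transfer for every prime $5\le N<10^{11}$, with at most the four exceptions listed above. With $\vartheta=\pi/4$, the same chains approximately create a Bell state of the two end spins. A four-qubit sender always has a state orthogonal to $\mathcal E$, so $N_S=N_R=4$ gives $\sup_tw_1=1$ for every non-Wieferich prime $N\ge11$.

**Corollary 1.** *Fix $n\ge1$ and take $N_S=N_R=n$. Then $\sup_tw_n(t)\to1$ as $N\to\infty$ through the non-Wieferich primes. Consequently*
$$N_c(N_S,N_R;F,\infty)=\infty\qquad\text{for all }N_S,N_R\ge1\text{ and all }F<1 .$$

*Proof.* The component of a normalized eigenvector of $H_1$ at a fixed node tends to zero as $N\to\infty$, uniformly over the eigenvectors. Otherwise a weak limit would be a nonzero $\ell^2$ eigenvector of the semi-infinite Toeplitz matrix with symbol $E$. But a bounded self-adjoint Toeplitz operator with nonconstant symbol has purely absolutely continuous spectrum [15].

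Hence the projection onto $\mathcal E$ of every unit sender state $\psi$ is uniformly $o(1)$. By (1) with $\vartheta=\pi/2$, the state $e^{-iH_1t}\psi$ is within $\varepsilon+o(1)$ of $ie^{i\gamma}J\psi$. This proves the first claim. The second follows from [11] and the case $n=1$. ∎

### B. Ballistic registration time

The finite values found in [7] therefore belong to a restricted time window. For such windows we have the following exact asymptotics, proved in Sec. VI B.

**Theorem 2.** *Let $N\to\infty$ with $N_S/\ell\to a_S$ and $N_R/\ell\to a_R$, where $0<a_S,a_R<\infty$.*

*(i) At $t=(N-s\ell)/v_0$ with $s$ fixed, each $w_j$ converges to the $j$th singular value of $\mathcal A_s(a_S,a_R)$.*

*(ii) For every finite $\tau\ge1$, $\ \max_{0\le t\le\tau N}w_1(t)\to W(a_S,a_R)$.*

**Corollary 2.** *Fix $0<F<1$ and $1\le\tau<\infty$. Let $N_S\to\infty$ with $N_R/N_S\to\rho\in(0,\infty)$, and let $a$ be the unique solution of $W(a,\rho a)^2=F$. Then*
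$$N_c(N_S,N_R;F,\tau)\sim\frac{4v_0}{\sqrt3\,a^3}\,N_S^3 .\tag{2}$$

*Proof.* Denote the right side of (2) by $N_*$. For $N=\lfloor(1-\varepsilon)N_*\rfloor$, the ratio $N_S/\ell$ tends to a limit greater than $a$. By Theorem 2 the threshold is then reached.

For $N\ge(1+\varepsilon)N_*$, choose $a'$ between $a(1+\varepsilon)^{-1/3}$ and $a$. Enlarge the sender and extended receiver to $\lceil a'\ell\rceil$ and $\lceil\rho a'\ell\rceil$ nodes, which cannot decrease $w_1$. By Theorem 2, $w_1^2\le W(a',\rho a')^2+o(1)<F$ throughout the time window. ∎

The theorem also accounts for two observations in [7]. The first is the registration time: $t/N\to1/v_0\approx0.985$, while the two longest examples there have $t/N\approx0.990$ and $0.987$. The second is the period of three spins in the optimal initial profile. The proof shows that an asymptotically optimal sender state has amplitudes proportional to
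$$\phi(x/\ell)\,e^{-i(\pi x/3+\delta_0)}-\phi(-x/\ell)\,e^{i(\pi x/3+\delta_0)} .$$
Here $\phi$ is a top singular function of $\mathcal A_s$, and $2\delta_0$ is the phase shift on reflection at the end of the chain. The two waves interfere with period three.

## IV. Two-qubit state creation

The eigenvalues of a two-qubit state fill a tetrahedron. With a four-qubit sender and no extended receiver, Ref. [7] reaches all of it for $N\le16$, and reaches the vertex with spectrum $(\frac12,\frac12,0,0)$ for $N\le191$.

At unrestricted times the second bound disappears with no extra control. Starting from $|1\rangle$, the last two spins have spectrum $(P,1-P,0,0)$, where $P(t)$ is the probability that they hold the excitation. By Corollary 1, $P(t)$ passes continuously from $0$ to beyond $1/2$ in arbitrarily long chains. The whole edge $\lambda_3=\lambda_4=0$ is therefore created exactly.

For the rest of the tetrahedron we use an extended receiver. We allow its unitary $V$ to change the excitation number, a resource not used in [7]. Both $V$ and $t$ are independent of the target state.

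**Corollary 3.** *Fix $m\ge1$ and an accuracy in trace distance.*

*(a) For all large non-Wieferich primes $N$, the sizes $N_S=N_R=4$ suffice to create every two-qubit spectrum, and $N_S=N_R=4^m$ suffice to create every $m$-qubit state.*

*(b) For all large $N$, every $m$-qubit state can be created at $t=N/v_0$ with $N_S=N_R=O(N^{1/3})$.*

*Proof.* Suppose $w_d\ge1-\varepsilon$. Let $V$ map the first $d$ left singular vectors of $\mathcal P$ to orthonormal states $|\beta_i\rangle$. Let the sender combine the right singular vectors with amplitudes $c_i$. The final state has overlap $\sum|c_i|^2w_i\ge1-\varepsilon$ with $\sum c_i|\beta_i\rangle$, so their trace distance is at most $\sqrt{2\varepsilon}$.

For the spectrum, take $d=4$, $|\beta_i\rangle=|i\rangle|i\rangle$ on two pairs of qubits, and $c_i=\sqrt{\lambda_i}$. For a general state, take $d=4^m$ and send a purification. The bound on $w_d$ comes from Corollary 1 in case (a). In case (b) it comes from Theorem 2(i) with $s=0$ and $a_S=a_R$ large. ∎

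## V. Conclusion

The critical length of the homogeneous dipolar line depends on how long the receiver may wait. For times at most proportional to $N$ it obeys the cube law (2), whose constant does not depend on the allowed multiple of $N$. Without a time restriction it is infinite, already for a one-qubit sender and receiver.

Theorem 1 requires exact dipolar couplings and gives no upper bound on the waiting time. Theorem 2 shows that this time must be superlinear in $N$, and we expect it to be very long. Pretty good transfer at composite and Wieferich lengths remains open, as does creation of the whole tetrahedron in long chains without an extended receiver. The upper bound in (2) concerns one-excitation initial states.

## VI. Appendix

### A. Characteristic polynomials for prime length

Let $N=p=2h+1\ge5$ be a non-Wieferich prime, and let $\mathbb Z_{(p)}$ be the ring of rationals with denominators prime to $p$. Label the nodes by $x=-h,\dots,h$. Conjugate $K$ by $\mathrm{diag}((-1)^x)$, which commutes with $J$. The result is the matrix
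$$A_{xy}=a(x-y),\qquad a(r)=(-1)^r|r|^{-3},\qquad a(0)=0,$$
with entries in $\mathbb Z_{(p)}$. The even and odd sectors have dimensions $n_+=h+1$ and $n_-=h$. The traces of $A$ on them are $\pm Z$, where
$$Z=\tfrac12\mathrm{Tr}(JK)=\sum_{j=1}^h(2j)^{-3}.$$

**Alternating sums.** Put $\eta_k=\sum_{r=1}^{p-1}(-1)^rr^{-k}$. The substitution $r\to p-r$ gives
$$2\eta_k\equiv-kp\,\eta_{k+1}\pmod{p^2}\qquad(k\text{ even}).\tag{3}$$
Modulo $p$ we have
$$\eta_1\equiv-\frac{2^p-2}{p},\qquad\eta_3\equiv-\frac{B_{p-3}}2,\qquad\eta_{-1}\equiv-\frac12,\qquad\eta_{-3}\equiv\frac14 .$$
The first congruence follows from $\binom pr/p\equiv(-1)^{r-1}/r$. For the second, $\eta_3\equiv2Z$ and
$$\sum_{j\le h}j^{-3}\equiv\sum_{j\le h}j^{p-4}\equiv\frac{B_{p-3}(1/2)-B_{p-3}}{p-3}\equiv-2B_{p-3}.$$
The last two follow from $\eta_{-1}=h$ and $\eta_{-3}=h^2(4h+3)$. Thus $\eta_1\not\equiv0$, and $\eta_3\equiv0$ exactly when $p$ is a Wolstenholme prime.

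**Reduction modulo $p$.** For $0<r<p$ we have $a(r-p)\equiv a(r)$. So modulo $p$ the open chain closes into a ring. Identify vectors over $\mathbb F_p$ with polynomials $u(x)$ of degree less than $p$. Taylor's formula and (3) give
$$Au\equiv\sum_{r=1}^{p-1}a(r)\,u(x+r)\equiv\Big(\eta_3+\frac{\eta_1}{2!}\partial^2+\frac{\eta_{-1}}{4!}\partial^4+\cdots\Big)u .\tag{4}$$
Since $\eta_1\not\equiv0$, the operator $A-\eta_3$ lowers every degree of at least two by exactly two. It is therefore a single nilpotent Jordan block in each sector, with kernel spanned by $1$ or by $x$. Hence
$$P_\pm(\eta_3+z)=z^{n_\pm}+p\,Q_\pm(z),\qquad Q_\pm\in\mathbb Z_{(p)}[z].\tag{5}$$

Suppose that $Q_\pm\bmod p$ vanishes to finite order $o_\pm$ at $z=0$. Then $P_\pm$ has an irreducible factor of degree at least $n_\pm-o_\pm$, by the following form of Eisenstein's argument. The monic irreducible factors of (5) have the form $z^{d_i}+pq_i(z)$. Multiplying them gives $Q_\pm\equiv\sum_iz^{n_\pm-d_i}q_i\pmod p$, so $o_\pm\ge\min_i(n_\pm-d_i)$.

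**Reduction modulo $p^2$.** To find $o_\pm$, put $d=1$ if $\eta_3\not\equiv0$, and $d=3$ otherwise. In the latter case $p\ge16843$. Introduce the formal series
$$G=\sum_{r=1}^{p-1}a(r)\cosh r\kappa,\qquad S=\sum_{r=1}^{p-1}a(r)\sinh r\kappa,\qquad\Gamma=\int_0^\kappa G .$$
We use their coefficients only up to $\kappa^{2d+1}$, so all denominators are prime to $p$. Congruences between series refer to these coefficients.

Over the local ring $\mathcal O=\mathbb Z_{(p)}[\kappa^2]/(\kappa^{2d})$, consider the even and odd vectors
$$u_+(x)=\cosh\kappa x,\qquad u_-(x)=\kappa^{-1}\sinh\kappa x .$$
By (4), $(A-G)u_\pm\equiv0\pmod p$.

The bilinear form $\langle u,u'\rangle=\sum_xu(x)u'(x)$ has unit determinant on each sector, and $A$ is symmetric with respect to it. Extend $u_\pm$ to an $\mathcal O$-basis of its sector. In this basis the matrix of $\langle\cdot,(A-G)\cdot\rangle$ has its first row and first column divisible by $p$. The complementary minor is a unit, because the matrix has corank one modulo $(p,\kappa^2)$. Expanding the determinant gives
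$$P_\pm(G)\equiv(\text{unit of }\mathcal O)\cdot\langle u_\pm,(A-G)u_\pm\rangle\pmod{p^2}.\tag{6}$$

We now compute the right side. Comparing coefficients, (3) says that
$$2S\equiv p(\kappa G-3\Gamma)\pmod{p^2}.$$
There are $2(p-r)$ ordered pairs of nodes at distance $r$. Summing over them gives, modulo $p^2$,
$$\langle e^{\kappa x},(A-G)e^{-\kappa x}\rangle=2\sum_ra(r)(p-r)\cosh r\kappa-pG=pG-2S'\equiv p\,(3G-\kappa G'),$$
$$\langle e^{\kappa x},(A-G)e^{\kappa x}\rangle=\frac{2\sum_ra(r)\sinh((p-r)\kappa)-G\sinh p\kappa}{\sinh\kappa}\equiv\frac{p\kappa G-2S}{\sinh\kappa}\equiv\frac{3p\,\Gamma}{\sinh\kappa}.$$
Therefore $\langle u_\pm,(A-G)u_\pm\rangle\equiv\frac p2\,\Omega_\pm$, where
$$\Omega_+=\frac{3\Gamma}{\sinh\kappa}+3G-\kappa G',\qquad\Omega_-=\kappa^{-2}\Big(\frac{3\Gamma}{\sinh\kappa}-3G+\kappa G'\Big).$$

The element $z=G-\eta_3$ is a unit times $\kappa^2$, and $z^{n_\pm}=0$ in $\mathcal O$. By (5) and (6), $o_\pm$ equals the order of vanishing of $\Omega_\pm\bmod p$ in $\kappa^2$, provided this order is less than $d$.

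The constant terms are
$$\Omega_+(0)=6\eta_3,\qquad\Omega_-(0)=-\eta_3/2 .$$
If $p$ is not a Wolstenholme prime, then $o_+=o_-=0$, and **both $P_+$ and $P_-$ are irreducible.**

If $\eta_3\equiv0$, insert $G\equiv\eta_1\kappa^2/2-\kappa^4/48+\kappa^6/2880$ and $\kappa/\sinh\kappa=1-\kappa^2/6+7\kappa^4/360-\cdots$. This gives
$$\Omega_+\equiv\eta_1\kappa^2+\cdots,\qquad\Omega_-\equiv-\frac{5\eta_1+2}{60}\,\kappa^2+\Big(\frac{11}{3360}+\frac{7\eta_1}{720}\Big)\kappa^4+\cdots .$$
If the first coefficient of $\Omega_-$ vanishes, the second equals $-31/50400\not\equiv0$. Thus $o_+=1$ and $o_-\le2$. This proves facts 1 and 2.

**The mean roots differ.** If $\Phi_\pm=P_\pm$, then $\mu_+=Z/(h+1)>0>-Z/h=\mu_-$.

It remains to treat Wolstenholme primes, so let $p\ge16843$. Write $e_\pm=\deg\Phi_\pm$, so that $e_+\in\{h,h+1\}$ and $e_-\in\{h-2,h-1,h\}$. Let $\nu_\pm$ be the sum of the roots of $P_\pm/\Phi_\pm$. Suppose that $\mu_+=\mu_-$, that is,
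$$e_-(Z-\nu_+)+e_+(Z+\nu_-)=0 .\tag{7}$$

Choose a prime $q$ with $p/3<q<p/2$. It exists because $(y,6y/5)$ contains a prime for every $y\ge25$ [16]. Fix an embedding of $\overline{\mathbb Q}$ into $\overline{\mathbb Q}_q$. Modulo $q^3$, the matrix $8q^3K$ retains only the couplings at distances $q$ and $2q$. It is thus congruent to a direct sum of copies of $8K$ for chains of two and three nodes. These blocks are annihilated by
$$\varphi(s)=(s^2-64)(s+1)(s^2-s-128).$$
Hence $\varphi(8q^3\lambda)\equiv0\pmod{q^3}$ for every eigenvalue $\lambda$ of $K$.

The five roots of $\varphi$ are algebraic integers of $\mathbb Q(\sqrt{57})$ of modulus less than 12. Their differences have norm less than $24^2<q$ in absolute value, so they are $q$-adic units. It follows that $8q^3\lambda$ is congruent modulo $q^3$ to one root of $\varphi$. Also $8q^3Z\equiv1\pmod{q^3}$. Equation (7) now gives
$$\xi:=e_-(1-s_+)+e_+(1+s_-)\equiv0\pmod{q^3},$$
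where $s_\pm$ is a sum of $n_\pm-e_\pm$ roots of $\varphi$.

Both conjugates of $\xi$ have modulus less than $20p$. Its norm is thus an integer multiple of $q^3$ of modulus less than $400p^2<q^3$, which forces $\xi=0$. Rearranging,
$$e_+(2+s_--s_+)=(e_+-e_-)(1-s_+).$$
Both conjugates of the right side have modulus at most $39<e_+$, so the algebraic integer $2+s_--s_+$ vanishes. Since $s_+\ne1$, we get $e_+=e_-=h$. Then $s_-=0$, and $s_+=2$ would have to be a root of $\varphi$. It is not, and this contradiction proves fact 3.

### B. Proof of Theorem 2

Throughout, $0\le t\le\tau N$. Fix $v_1\in(0,1)$ and a smooth function $0\le\chi\le1$ supported in $(E(\pi),E(0))$, with $\chi(E(k))=1$ whenever $v(k)\ge v_1$. Estimates below are uniform for $k$ in a compact subinterval of $(0,\pi)$ whose interior contains the support of $\chi(E(k))$.

**Slow harmonics.** Put $g=1-\chi$. We claim that
$$\|\Pi_Re^{-iH_1t}g(H_1)\Pi_S^+\|\le3\tau v_1+o(1).\tag{8}$$
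Take $Y=\mathrm{diag}(f(x/N))$, where $f$ is smooth, equals $0$ on $[0,\frac14]$ and $1$ on $[\frac34,1]$, and satisfies $|f'|\le3$. For large $N$ we have $\Pi_RY=\Pi_R$ and $Y\Pi_S^+=0$. By Duhamel's formula, the left side of (8) is at most
$$t\,\|[Y,H_1]\,g(H_1)\|+\|[Y,g(H_1)]\| .$$

Up to $o(1)$ in norm, $N[Y,H_1]$ is $f'(x/N)$ times the convolution with kernel $r/(2|r|^3)$, whose symbol has modulus $v$. In particular $[Y,H_1]=O(1/N)$. Approximating $g$ uniformly by polynomials, we see that the second term is $o(1)$.

In the first term, $f'(x/N)$ vanishes within $N/4$ of both ends. The kernels are summable, so the same polynomial approximation lets us replace $H_1$ by the operator of the infinite chain. Hence
$$N\|[Y,H_1]\,g(H_1)\|\le3\sup_kv(k)g(E(k))+o(1)\le3v_1+o(1),$$
which proves (8).

**Eigenvectors.** We use a Wiener–Hopf factorization. Quantization rules of the resulting type are standard for smooth Toeplitz symbols [17]. Our symbol is singular at zero, so we derive the rule directly.

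Write $E(\theta)-E(k)=(2\cos\theta-2\cos k)\,b_k(\theta)$. The Fourier coefficients of $b_k$ are
$$b_k[m]=\frac1{2\sin k}\sum_{l\ge1}\frac{\sin lk}{(l+|m|)^3}=\frac18\int_0^\infty\frac{y^2e^{-|m|y}\,dy}{\cosh y-\cos k}.$$
Thus $b_k(\theta)$ is a positive mixture of Poisson kernels. It is bounded below and is smooth for $\theta\ne0$. Its coefficients and their $k$-derivatives are $O(|m|^{-3})$.

By the Wiener–Lévy theorem, $\log b_k=\sum c_me^{im\theta}$ depends smoothly on $k$ in the Banach algebra with norm $\sum(1+|m|)^{7/4}|c_m|$. The same is true of
$$\sum_{y\ge0}\beta_k(y)z^y=\exp\Big(-\sum_{m\ge1}c_mz^m\Big).$$
The coefficients $\beta_k(y)$ are real, $\beta_k(0)=1$, and $(b_k*\beta_k)(x)=0$ for $x\ge1$. Define
$$C(k)=\sum_y\beta_k(y)e^{iky}=|C(k)|e^{-i\delta(k)},\qquad\Theta(k)=(N+1)k+2\delta(k).$$
The function $C$ does not vanish. It is smooth, because $\log b_k$ and its conjugate function are smooth near $\theta=k$.

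Let $u$ be a vector of parity $\omega=\pm1$, extended by zero outside the chain, and put
$$D(x)=u(x+1)+u(x-1)-2\cos k\;u(x).$$
Then $D$ is supported on $0,\dots,N+1$, with $D(0)=u(1)$ and $D(N+1)=\omega u(1)$. The equation $H_1u=E(k)u$ says that $b_k*D=0$ on $1,\dots,N$. The Toeplitz matrix of $b_k$ is uniformly positive, so this equation determines $D$ from $u(1)$. We may therefore normalize $u(1)=1$.

For every $k$, let $D$ now denote the solution with $D(0)=1$ and $D(N+1)=\omega$. It is real, has parity $\omega$, and is continuous in $k$. At the nodes $1,\dots,N$ it is approximated by $\beta_k(x)+\omega\beta_k(N+1-x)$. The residual of this approximation comes only from the tails of $\beta_k$ and is $O(N^{-7/4})$ in $\ell^2$. The error is therefore $O(N^{-7/4})$ in $\ell^2$ and $O(N^{-5/4})$ in $\ell^1$.

This $D$ comes from a vector $u$ supported on the chain exactly when $\sum_xD(x)e^{ikx}=0$. We have
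$$e^{-ik(N+1)/2}\sum_xD(x)e^{ikx}=|C|\big(e^{-i\Theta/2}+\omega e^{i\Theta/2}\big)+O(N^{-5/4}).$$
The left side is real for $\omega=1$ and purely imaginary for $\omega=-1$. Define $k_j$ by $\Theta(k_j)=\pi j$. By the intermediate value theorem there is a zero within $O(N^{-9/4})$ of each $k_j$ with $(-1)^{j+1}=\omega$, and there are no zeros elsewhere.

The vector is recovered from $u(x)=\sum_{y<x}D(y)\sin(k(x-y))/\sin k$. After normalization, for $x\le(N+1)/2$,
$$u_j(x)=\sqrt{2/N}\,\big(\psi_{k_j}(x)+O(1/N)\big),\qquad\psi_k(x)=\mathrm{Im}\big(e^{i(kx+\delta(k))}\alpha_x(k)\big),\tag{9}$$
where
$$\alpha_x(k)=\overline{C(k)}^{\,-1}\sum_{0\le y<x}\beta_k(y)e^{-iky}=1+O(x^{-7/4}).$$
The function $\alpha_x$ is $O(1)$ in $C^1$ and $O(x^{1/4})$ in $C^2$. Two vectors of the form (9) with the same $j$ cannot be orthogonal, so each $j$ occurs exactly once.

**Summation over the spectrum.** For $x\le N_S$ and $y\le N_R$, put
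$$M_{yx}=\langle N+1-y|\,e^{-iH_1t}\chi(H_1)\,|x\rangle .$$
By (9),
$$M_{yx}=\frac2N\sum_j(-1)^{j+1}\chi(E(k_j))\,e^{-itE(k_j)}\psi_{k_j}(x)\psi_{k_j}(y)+O(1/N).$$
Write $\alpha^+=\alpha$ and $\alpha^-=\bar\alpha$. Poisson summation in $j=\Theta/\pi$ gives
$$M_{yx}=\sum_{m\text{ odd}}\ \sum_{\sigma,\sigma'=\pm}\frac{\sigma\sigma'}{2\pi}\int\chi(E)\,\frac{\Theta'}N\,\alpha_x^\sigma\alpha_y^{\sigma'}\,e^{i(\sigma+\sigma')\delta}\,e^{i[-tE-m\Theta+k(\sigma x+\sigma'y)]}\,dk+O(1/N).$$
For $|m|>3\tau$ the phase has derivative of modulus at least $|m|N/2$. Two integrations by parts bound the sum of these terms by $O(1/N)$.

For each of the finitely many remaining $m$, absorb $e^{-2im\delta}$ into the amplitude, which stays bounded in $C^1$. The phase becomes
$$\Psi(k)=-tE(k)-k\,[m(N+1)-\sigma x-\sigma'y].$$
If $m<0$ or $t\le N/2$, then $|\Psi'|\ge N/4$ and the integral is $O(1/N)$. Otherwise put
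$$\ell_m=m^{1/3}\ell,\qquad s_m=(mN-v_0t)/\ell_m ,$$
and split the integral at $|k-k_0|=R/\ell$, where $R\ge1$ is fixed.

In the outer part, $|\Psi''|=t|v'(k)|\ge cR\ell^2$. Van der Corput's second-derivative estimate [18] bounds this part by $O(R^{-1/2}/\ell)$. Taking $R=1$ shows in particular that $M_{yx}=O(1/\ell)$ uniformly.

In the inner part there are two cases.

- If $|s_m|\to\infty$, then $|\Psi'|\ge\ell|s_m|/2$, and $\Psi'$ is monotone on each side of $k_0$. The first-derivative estimate gives $o(1/\ell)$.
- If $s_m\to s$, then $t\sim mN/v_0$, and uniformly in the inner part
$$\Psi(k_0+\kappa)=\Psi(k_0)-(s\ell_m-\sigma x-\sigma'y)\kappa-\tfrac13\ell_m^3\kappa^3+o(1).$$

Now let $N\to\infty$ and then $R\to\infty$. In the second case the Airy integral shows that, up to a phase independent of $x$ and $y$, the $m$th term equals
$$\frac1{\ell_m}\sum_{\sigma,\sigma'}\zeta_\sigma(x)\zeta_{\sigma'}(y)\,\mathrm{Ai}\Big(s-\frac{\sigma x+\sigma'y}{\ell_m}\Big)+o(1/\ell),\qquad\zeta_\sigma(x)=\sigma e^{i\sigma(k_0x+\delta_0)},\tag{10}$$
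where $\delta_0=\delta(k_0)$. This holds uniformly for $x,y\ge\sqrt\ell$. The remaining $O(\ell^{3/2})$ entries are each $O(1/\ell)$. So the total error in (10) is $o(1)$ in Hilbert–Schmidt norm.

**Singular values.** For a continuous function $\phi$, define the sender vector
$$\phi^\sharp(x)=\ell_m^{-1/2}\sum_\sigma\zeta_\sigma(x)\,\phi(\sigma x/\ell_m),\qquad1\le x\le N_S,$$
and similarly on the receiver side. In a scalar product of two such vectors, the terms with opposite signs $\sigma$ carry the factors $e^{\pm2ik_0x}$ and average to zero. The other terms are Riemann sums. Thus the scalar product tends to that of $L^2(-a_Sm^{-1/3},a_Sm^{-1/3})$.

Approximate the Airy kernel uniformly on compact sets by finite sums of products. The singular values of such a finite-rank operator depend continuously on the two Gram matrices. It follows that the singular values of (10) converge to those of $\mathcal A_s(a_Sm^{-1/3},a_Rm^{-1/3})$.

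Every sequence of times has a subsequence along which either all $|s_m|\to\infty$, or $s_m$ converges for exactly one $m$. In the first case $\|M\|\to0$. In the second, the limit of $\|M\|$ is at most $W(a_S,a_R)$, by the monotonicity of $W$.

The times in (i) correspond to $m=1$. They satisfy $t\le N$ for large $N$ because $v_0>1$, and the optimal $s$ attains $W(a_S,a_R)$. By (8), $\mathcal P$ and $M$ differ in norm by at most $3\tau v_1+o(1)$, up to the ordering of rows. Letting $v_1\to0$ proves both (i) and (ii). ∎
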